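\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oH}{{\mathbb H}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Finite quotients and hypercomplex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Bielawski's theorem that a finite quotient of a hypercomplex manifold determines a proper hypercomplex space is false as stated. We give counterexamples, and a short direct proof of a corrected theorem whose hypotheses are necessary and sufficient.
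\end{abstract}

\maketitle

\thispagestyle{empty}

Let a finite group $G$ act triholomorphically on a connected hypercomplex manifold $M$. There is no loss in assuming that the action is effective. The free orbits then form a hypercomplex manifold, and one would like its structure to make sense at the remaining points of $M/G$.
\par
Several notions of a singular hypercomplex structure are available. Verbitsky's hypercomplex varieties \cite{Ver} include $M/G$ only when the action is free. Joyce's algebraic approach \cite{Joyce} produces, among other examples, two copies of $\oH/{\pm1}$ with a common vertex. More recently, Bielawski \cite{Bie} has defined {\em hypercomplex spaces} by means of a $\oP^1$-family of equivalence relations on a complexification. His main theorem \cite[Introduction and \S4.1]{Bie} concerns the space
$$\ol{M/G}=(M^\C/G)^\sigma,$$
where $M^\C$ is the component through $M$ of the space of sections of the twistor space $Z$, and $\sigma$ is the real structure. It asserts that $\ol{M/G}$ is a proper hypercomplex space, that it contains $M/G$ as a closed subset, and that it equals $M/G$ if $|G|$ is odd. The argument, the only one we know of, places $\ol{M/G}$ in the Douady space of the singular space $Z/G$. It then applies a recognition criterion \cite[Prop.\ 2.9]{Bie}, based on Remmert's open mapping theorem and on semicontinuity of fibre dimensions.
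\par
Our purpose is to give a simpler proof. We must say at once that the statement cannot be proved at its printed strength, since it has flat counterexamples (\S\ref{examples}):
\begin{itemize}
\item for an action of $\oZ_4$ on $\oH^2$, and for the permutation action of $S_3$ on $\oH^3$, the space $\ol{M/G}$ is not hypercomplex;
\item for $\pm1$ acting on a slab in $\oH$, it is hypercomplex, but not proper;
\item for the trivial group acting on $\oH^\ast/{\pm1}$, it is larger than $M/G$.
\end{itemize}
The first two items contradict a step which is taken as evident in \cite{Bie}, namely that the map from $\ol{M/G}\times S^2$ to $Z/G$ is an analytic covering, branched only at singular points.
\par
What we prove is the following. Replace $M^\C$ by an invariant neighbourhood $U$ of $M$, consisting of sections whose normal bundle is a sum of copies of $\sO(1)$. Then $X=(U/G)^\sigma$ is an open neighbourhood of the closed subset $M/G$ of $\ol{M/G}$. Both the largest such $X$ and the germ of $X$ along $M/G$ are canonical. For every $M$, $G$ and $U$, the space $X$ has twistor space $Z/G$ and meets all the requirements for a hypercomplex space, with the possible exception of the two which restrict $\Sing(X)$ (Theorem \ref{main}). For small $U$, these two are equivalent to explicit conditions on the isotropy representations, and we also determine when $X$ is proper and when it equals $M/G$ (Theorem \ref{small}). In particular, $M/G$ is indeed a proper hypercomplex space if $|G|$ is odd.
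\par
The proof takes place on the manifold $U$ and uses no result of \cite{Bie}. A section close to $M$ is determined by its values at two antipodal points. It may therefore be treated as a pair of points of $M$, on which $G$ acts diagonally and $\sigma$ by interchanging the entries. The axioms then become statements about pairs of points in a $G$-set.
\par
The ingredients are not new. The two-point property is the basis of the approach of Deligne and Simpson (see \cite[\S1.2]{Ver}), and it is also noted in \cite[\S1.3]{Bie}. The construction of the space and of its relations is Bielawski's, and he uses the fixed sets of the involutions $g\sigma$ to list the components of the regular locus. The comparison of a real orbit space with the real points of the complex quotient is a classical topic of invariant theory (cf.\ \cite{PS}).

\section{Background material}

\subsection{Analytic spaces\label{spaces}}
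We shall use Cartan's theorem \cite{Car}: if a finite group $G$ acts holomorphically on a complex manifold $U$, then $U/G$, with the sheaf of invariant holomorphic functions, is a normal complex space. The projection $U\to U/G$ is open and {\em finite}, i.e.\ closed with finite fibres. For locally compact Hausdorff spaces, a finite map is the same as a proper map with finite fibres.
\par
The fixed set $X$ of an antiholomorphic involution $\sigma$ of a complex space $\tilde X$, equipped with the germs $f$ satisfying $f=\ol{f\circ\sigma}$, is a real analytic space with {\em complexification} $\tilde X$ (see \cite{GMT}). As in \cite{Bie}, we put $\dim_xX=\dim_x\tilde X$, $\Sing(X)=X\cap\Sing(\tilde X)$ and $\Reg(X)=X\cap \Reg(\tilde X)$.

\subsection{Twistor lines\label{lines}}
Let $\dim_\R M=4n$. We identify $\oP^1$ with the sphere $S^2$ of unit imaginary quaternions, and write $M_\zeta=(M,I_\zeta)$ for the complex manifold given by $\zeta\in S^2$. The twistor space $Z=M\times S^2$ is a complex manifold, fibred over $\oP^1$ with fibres $M_\zeta$, and $\sigma(m,\zeta)=(m,-\zeta)$ is antiholomorphic \cite{Sal}. We regard a holomorphic section as a map $u:S^2\to M$, so that
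$$(\sigma u)(\zeta)=u(-\zeta),\qquad (gu)(\zeta)=g\,u(\zeta)\quad (g\in G).$$
A section will be called a {\em line} if its normal bundle $N_u$ is isomorphic to $\sO(1)^{\oplus 2n}$. The constant maps are lines, and we identify them with the points of $M$.
\par
By Kodaira's theorem \cite{Kod}, the lines in $M^\C$ form an open subset $L$, which is a complex manifold of dimension $4n$ with $T_uL=H^0(N_u)$. The map $e:L\times\oP^1\to Z$, $e(u,\zeta)=(u(\zeta),\zeta)$, is holomorphic, and the differential of $e_\zeta:u\mapsto u(\zeta)$ is evaluation at $\zeta$. Since $\sO(1)$ has exactly one section with given values at two points,
\begin{equation} (e_\zeta,e_\eta):L\to M_\zeta\times M_\eta\enskip\text{is a local biholomorphism for $\zeta\neq\eta$.}\label{two}\end{equation}
In particular, $e_\zeta$ and $e$ are submersions. We put $E_\zeta=(e_\zeta,e_{-\zeta})$.
\par
We also need the classical inverse twistor construction \cite{HKLR,PP}. If $\tau$ is any antiholomorphic involution of $Z$ over the antipodal map, then the $\tau$-invariant lines form a hypercomplex manifold. The manifold of all lines is a complexification of it, and the $(0,1)$-distribution of $I_\zeta$ is $\ker de_\zeta$.

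\subsection{Hypercomplex spaces}
The following is \cite[Defs.\ 2.1 and 2.12]{Bie}.
\begin{definition} Let $X$ be a real analytic space of pure dimension $4n$ with a reduced complexification $\tilde X$. Let $R_\zeta$, $\zeta\in\oP^1$, be equivalence relations on $\tilde X$, which together form a relation $R$ on $\tilde X\times\oP^1$ with closed analytic graph. These data make $X$ a {\em hypercomplex space} if:
\begin{enumerate}[label=(\roman*)]
\item[(o)] $\Sing(X)$ is nowhere dense in $X$;
\item the restrictions $R'_\zeta$ of the $R_\zeta$ to $\Reg(\tilde X)$ are induced by a hypercomplex structure on $\Reg(X)$, and $R'_\zeta$ is dense in $R_\zeta$;
\item each class of $R_\zeta$ meets $X$, and has dimension $2n$ wherever it does so;
\item no point of $\Reg(X)$ is $R_\zeta$-equivalent to a point of $\Sing(X)$;
\item two points which are $R_\zeta$-equivalent for all $\zeta$ coincide;
\item $R_\zeta\cap R_\eta$ has discrete classes whenever $\zeta\neq\eta$.
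\end{enumerate}
The ringed space $(\tilde X\times\oP^1)/R$, if it is a reduced complex space, is a {\em twistor space} for $X$. One calls $X$ {\em proper} if the quotient map $X\times S^2\to (X\times S^2)/R$ is finite.\label{def}
\end{definition}
We understand ``induced'' as in the proof of \cite[Prop.\ 2.9]{Bie}: the connected components of the classes of $R'_\zeta$ are the leaves of the complexified $(0,1)$-distribution of $I_\zeta$. Remark \ref{connected} covers the stricter reading, in which each class is a single leaf.

\section{Finite quotients}

\subsection{The axioms}
Call an open set $U\subset L$ {\em admissible} if it contains $M$ and is invariant under $G$ and $\sigma$. For instance, $L$ is admissible. Given such a $U$, let $q:U\to\tilde X=U/G$ be the projection, put $X=\tilde X^\sigma$, and define
$$ \bigl(q(u),q(u')\bigr)\in R_\zeta\iff u'(\zeta)\in G\,u(\zeta).$$
These are the relations used in \cite{Bie}, and $X$ will always be equipped with them. We write $G_u$ for the stabiliser of $u$, and $U^\circ$ for the set of $u\in U$ with $G_u=1$. Finally,
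$$Y=q^{-1}(X)=\bigcup_{g\in G}Y_g,\quad\text{where}\enskip Y_g=\{u\in U;\ \sigma u=gu\}.$$

\begin{theorem} Let $U$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item $X$ is a real analytic space of pure dimension $4n$, with normal complexification $\tilde X$, and it contains $M/G$ as a closed subset. The relation $R$ is analytic, satisfies {\rm (i), (ii), (iv), (v)}, and has quotient $Z/G$.
\item Condition {\rm (o)} holds if and only if $Y=\bigcup_{g^2=1}Y_g$.
\item Condition {\rm (iii)} holds if and only if $G_{u(\zeta)}=1$ for all $u\in Y\cap U^\circ$ and all $\zeta$.
\end{enumerate}\label{main}
\end{theorem}
\begin{proof} We first check, by the usual purity argument (cf.\ \cite{Pri}), that
\begin{equation}\Reg(\tilde X)=U^\circ/G.\label{reg}\end{equation}
If $g\neq1$, its fixed set $M^g$ is a nowhere dense analytic subset of each $M_\zeta$. Since $U^g\subset E_\zeta^{-1}(M^g\times M^g)$, the analytic set $U\setminus U^\circ$ has codimension at least $2$. On $U^\circ$ the map $q$ is locally biholomorphic. If $q(u)$ is regular, then the Jacobian determinant of $q$ near $u$ has no zeros in codimension one, hence none at all. Thus $q$ is injective near $u$, and $u\in U^\circ$.
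\par
(a) The first sentence follows from \S\ref{spaces}, since $M$ is closed in $U$. The map $e:U\times\oP^1\to Z$ is an equivariant surjective submersion, and the classes of $R$ are the fibres of the induced map $\tilde X\times\oP^1\to Z/G$. Hence $R$ is analytic. Its quotient is $Z/G$, because a surjective submersion is open, and holomorphic functions constant on its fibres descend.
\par
For (i), the fibres of $e_\zeta$ form a $G$-invariant foliation. It descends to $U^\circ/G$, and there its leaves are the components of the classes of $R'_\zeta$. If $u\in Y_g\cap U^\circ$, then $g^2u=\sigma^2u=u$, so $g^2=1$. Therefore $\tau=g\sigma$ is an antiholomorphic involution of $Z$, and near $u$ the map $q$ identifies $U^\tau$ with $X$. By \S\ref{lines}, this gives a hypercomplex structure near $q(u)$ which induces our foliations. These local structures agree, since the foliations determine them.
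\par
Now take a pair in $R_\zeta$ and represent it by lines with $u(\zeta)=u'(\zeta)$. As $e_\zeta$ is open, we can move both lines slightly so that their common value at $\zeta$ has trivial stabiliser. Both then lie in $U^\circ$. Thus $R'_\zeta$ is dense in $R_\zeta$.
\par
For (ii), a class of $R_\zeta$ is the image, under the finite map $q$, of a closed $2n$-dimensional submanifold $e_\zeta^{-1}(m)$ of $U$. This submanifold contains the constant line $m$.
\par
For (iv), let $u'(\zeta)\in G\,u(\zeta)$ for all $\zeta$. Then, for some $g$, the holomorphic sections $u'$ and $gu$ agree at infinitely many points, and so they are equal.
\par
For (v), a class of $R_\zeta\cap R_\eta$ is the image under $q$ of finitely many fibres of the map \eqref{two}, and these are closed and discrete.
\par
(b) We have seen that $Y\cap U^\circ$ lies in the closed set $\bigcup_{g^2=1}Y_g$. It is dense there. Indeed, if $g^2=1$, then $Y_g$ is the fixed set of an antiholomorphic involution, so it looks locally like $\R^{4n}\subset\C^{4n}$, and no nonempty open part of it lies in the analytic set $U\setminus U^\circ$. By \eqref{reg}, condition (o) says that $Y\cap U^\circ$ is dense in $Y$.
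\par
(c) Let $u\in Y\cap U^\circ$ and $m=u(\zeta)$. A point $R_\zeta$-equivalent to $q(u)$ is represented by a line $u'$ with $u'(\zeta)=m$. Then $G_{u'}\subset G_m$, with equality for the constant line $m\in Y$. The claim follows from \eqref{reg}.
\end{proof}

\subsection{Lines as pairs of points}
A {\em slice} at $m\in M$ is a $G_m$-invariant open neighbourhood $B$ of $m$, such that $gB\cap B=\emptyset$ for $g\notin G_m$, and $(B,m)$ is equivariantly diffeomorphic to $(T_mM,0)$. Small balls of an invariant metric are slices. We call an admissible set $U$ {\em small} if each $E_\zeta$ is injective on $U$, and each pair in $E_\zeta(U)$ is contained in a slice.
\par
Every sufficiently thin admissible neighbourhood of $M$ is small. Indeed, the map
$$E:L\times S^2\to M\times M\times S^2,\qquad E(u,\zeta)=(E_\zeta(u),\zeta),$$
is a local diffeomorphism by \eqref{two}, and it restricts to a closed embedding of $M\times S^2$. As in the tubular neighbourhood theorem, such a map is injective on an open set $W\supset M\times S^2$ (cf.\ \cite[Thm.\ II.3.3.1]{God}). Shrink $W$ so that $E(W)$ lies in the union of the sets $B\times B\times S^2$, with $B$ a slice. The set of $u$ with $\{u\}\times S^2\subset W$ is open, and the intersection of its translates under $G\times\langle\sigma\rangle$ is small.
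\par
Let a finite group $K$ act on a set. We say that $g\in K$ {\em swaps} a pair $(a,b)$ if $ga=b$ and $gb=a$. Consider two conditions on a pair which is swapped by some element:
\begin{itemize}
\item[(A)] it is swapped by an element $g$ with $g^2=1$;
\item[(B)] if $K_a\cap K_b=1$, then $K_a=1$.
\end{itemize}
Both hold if $a=b$. Let also $\Phi:X\times S^2\to Z/G$ be the map induced by $e$. It is a retraction onto $(M/G)\times S^2=Z/G$, and hence it is the quotient map which occurs in the definition of properness.

\begin{theorem} Let $U$ be small.
\begin{enumerate}[label=(\alph*)]
\item $X$ is a hypercomplex space if and only if, for every $m\in M$, all swapped pairs in the $G_m$-module $T_mM$ satisfy {\rm (A)} and {\rm (B)}.
\item $X=M/G$ if and only if every $G_m$ has odd order.
\item $\Phi$ has finite fibres. It is finite if and only if each $\Omega_g=e(Y_g\times S^2)$, which is an open subset of $M^{g^2}\times S^2$, is also closed.
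\end{enumerate}\label{small}
\end{theorem}
\begin{proof} If $E_\zeta(u)=(a,b)$, then $E_\zeta(gu)=(ga,gb)$ and $E_\zeta(\sigma u)=(b,a)$. Since $E_\zeta$ is injective,
\begin{equation} G_u=G_a\cap G_b,\qquad u\in Y_g\Leftrightarrow g\text{ swaps }(a,b),\qquad u\in M\Leftrightarrow a=b.\label{dict}\end{equation}
The pair $(a,b)$ lies in a slice at some $m$, and an element which fixes one of its entries, or swaps them, belongs to $G_m$. We may therefore view $(a,b)$ as a pair in the $G_m$-module $T_mM$. Conversely, every pair in $T_mM$ arises in this way after rescaling, because $E_\zeta(U)$ is a neighbourhood of the diagonal.
\par
(a) By \eqref{dict}, the conditions in parts (b) and (c) of Theorem \ref{main} become (A) and (B), respectively.
\par
(b) By \eqref{dict}, $Y=M$ exactly when no two distinct vectors of any $T_mM$ are swapped. An element which swaps distinct vectors has even order. Conversely, $G_m$ acts faithfully on $T_mM$, so an element of order $2$ swaps a pair $(v,-v)$ with $v\neq0$.
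\par
(c) By \eqref{dict}, the open embedding $E|_{U\times S^2}$ maps $Y_g\times S^2$ onto an open subset of the graph $\{(a,ga,\zeta);\ g^2a=a\}$. Hence $e$ maps $Y_g\times S^2$ homeomorphically onto an open subset of $M^{g^2}\times S^2$. The $Y_g$ form a finite closed cover of $Y$. Therefore $e|_{Y\times S^2}$ has finite fibres, and it is proper exactly when all $\Omega_g$ are closed. Dividing source and target by $G$ changes neither property.
\end{proof}

\begin{remark} Conditions (o) and (iii) pass to open subsets. Hence the criterion in (a) is necessary also for $\ol{M/G}$, or any open neighbourhood of $M/G$ in it, to be hypercomplex.\end{remark}

\begin{remark} Every admissible $U_0$ contains an admissible $U$ for which each class of $R'_\zeta$ is a single leaf. It suffices to make the fibres of all $e_\zeta$ connected, since removing a proper analytic subset does not disconnect them.
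\par
We may assume that $U_0$ is connected. Choose a metric on $U_0$, invariant under $G$ and $\sigma$, which on $TU_0|_M=TM\otimes\C$ is the hermitian extension of a hyperhermitian metric. An invariant conformal factor makes it complete. Along $M$ we have $\ker de_\zeta=\{x+\sqrt{-1}\,y;\ x+I_\zeta y=0\}$, and the projection of a unit normal vector of $M$ onto this subspace has length $1/\sqrt2$. Let $\delta$ be the distance from $M$. By compactness of $S^2$, there is an invariant open $W\supset M$ such that, on $W\setminus M$, the function $\delta$ is smooth and its gradient along the fibres of each $e_\zeta$ is longer than $1/2$.
\par
Put $\rho=\min\{1,\operatorname{dist}(\cdot,U_0\setminus W)\}$ and $U=\{2\delta<\rho\}$. Starting in $U$, follow the steepest descent of $\delta$ in a fibre $e_\zeta^{-1}(m)$ with unit speed. Since $\rho$ is $1$-Lipschitz, $\rho-2\delta$ does not decrease. The curve therefore stays in $U$ and, by completeness, reaches $M$ in finite time. It can do so only at $m$, which proves the claim.\label{connected}
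\end{remark}

\section{Examples\label{examples}}

Let $V=\oH^n$, with $I_\zeta$ the left multiplication by $\zeta$. Its twistor space is the total space of $\sO(1)^{\oplus 2n}$. All sections are lines, and they are the maps
$$u(\zeta)=x+\zeta y,\qquad x,y\in V.$$
We have $\sigma(x,y)=(x,-y)$ and $E_\zeta(x,y)=(x+\zeta y,x-\zeta y)$. For a linear action, $V$ is a slice at $0$ and $E_\zeta$ is bijective. Thus $U=V^\C$ is small, $X=\ol{V/G}$, and $Y_g=\{gx=x,\ gy=-y\}$.

\subsection{Failure of (o)}
Let $G=\oZ_4$ act on $\oH^2$ by $g(p_1,p_2)=(p_1i,-p_2)$. Then
$$Y_1=\{y=0\},\qquad Y_{g^2}=\{x_1=y_2=0\},\qquad Y_g=Y_{g^3}=\{x=0,\ y_1=0\}.$$
The subset $\{y_2\neq0\}$ of $Y$ is open, nonempty, and fixed pointwise by $g^2$. Its image is an open subset of $\ol{V/G}$, along which $\tilde X$ is locally $\C^4\times(\C^4/{\pm1})$. Hence the singular locus has interior points, and $\ol{V/G}$ is not a hypercomplex space for any choice of relations.

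\subsection{Failure of (iii)}
Let $G=S_3$ permute the coordinates of $\oH^3$. The vectors $a=(1,0,0)$ and $b=(0,1,0)$ are swapped by $(12)$, and their stabilisers $\langle(23)\rangle$ and $\langle(13)\rangle$ intersect trivially. The line $E_\zeta^{-1}(a,b)$ therefore gives a regular point of $\ol{V/G}$, which is $R_\zeta$-equivalent to the singular point $q(a)$.
\par
Finer relations do not help. The points $q\bigl(E_\zeta^{-1}(a,a+t(b-a))\bigr)$, $0<t\leq1$, are regular, lie in one leaf, and tend to $q(a)$, so the equivalence is forced by (i). By rescaling, the same happens in every neighbourhood of the origin.

\subsection{Failure of properness}
Let $G=\{\pm1\}$ act on $M=\{p\in\oH;\ |\operatorname{Re}p|<1\}$. The sections are the pairs $(x,y)$ with $x+\zeta y\in M$ for all $\zeta$. They form a convex set, which is therefore $M^\C$. This set is small, as $M$ is a slice at $0$, and Theorem \ref{small}(a) shows that $\ol{M/G}$ is hypercomplex. However,
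$$Y_{-1}=\{(0,y);\ |\operatorname{Im}y|<1\}.$$
Since $iy=j$ means $y=-k$, the nonempty open subset $\Omega_{-1}$ of the connected space $Z$ misses the point $(j,i)$. It is thus not closed, and $\ol{M/G}$ is not proper. The same argument applies to every smaller admissible $U$.

\subsection{Additional real sections}
Let $M=\oH^\ast/{\pm1}$ and let $G$ be trivial. The lines
$$u_t(\zeta)=\pm(\cos t+\zeta\sin t),\qquad 0\leq t\leq\pi/2,$$
join a point of $M$ to the line $\zeta\mapsto\pm\zeta$, which is $\sigma$-invariant and not constant. Hence $M$ is only one of the connected components of $\ol{M/G}$, contrary to \cite[Prop.\ 4.1]{Bie}. So $M^\C$ has to be shrunk even for groups of odd order.

\section{Applications}

We finish with three cases in which conclusions of \cite{Bie} are recovered.

\begin{corollary} Suppose that all stabilisers $G_m$ have odd order, e.g.\ that $|G|$ is odd. Then $M/G$, with the sheaf of invariant real analytic functions, is a proper hypercomplex space with twistor space $Z/G$.
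\end{corollary}
\begin{proof} Take a small $U$. The only swapped pairs in $T_mM$ are the pairs $(v,v)$. By Theorem \ref{small}, $X$ is hypercomplex and equal to $M/G$, so that $\Phi$ is the identity. The structure sheaf is as stated, because $U$ is a complexification of $M$.
\end{proof}

\begin{corollary} Suppose that each $g\neq1$ has only isolated fixed points, as is always the case if $\dim_\R M=4$. Then $X$ is a hypercomplex space for every small $U$.
\end{corollary}
\begin{proof} The assumption means that $G_m$ acts freely on $T_mM\setminus\{0\}$. This is automatic in dimension $4$, since fixed subspaces are quaternionic. If $g$ swaps $v\neq w$, then $v\neq0$, so the stabiliser of $v$ is trivial. This gives (B), and also (A), since $g^2v=v$.
\end{proof}

\begin{corollary} Let $G\subset{\rm GL}(n,\oH)$ be finite. Then $\ol{\oH^n/G}$ is a hypercomplex space if and only if all swapped pairs in $\oH^n$ satisfy {\rm (A)} and {\rm (B)}. In this case it is proper.
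\end{corollary}
\begin{proof} Take $U=V^\C$, as in \S\ref{examples}, so that $E_\zeta(U)=V\times V$. The first claim follows from Theorem \ref{main} and \eqref{dict}. Moreover, each $\Omega_g=V^{g^2}\times S^2$ is closed.
\end{proof}

\end{document}
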